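# Recognizing ordered realizability without a given algebra, and a question of Frey

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stekelenburg characterized the realizability fibration of a *given* ordered partial combinatory algebra with an external filter in a Heyting category. We characterize the whole class of these fibrations, over any regular category, by conditions that mention no application, filter or combinators. The main condition asks for monotone Skolem functions. We construct two triposes which show that neither "monotone" nor "function" can be dropped. They come from relationally complete uniform preorders that do not arise from filtered ordered partial combinatory algebras. This answers a question of Frey.

## 1. Previous results and what is new

Stekelenburg's characterization theorem [9, §1.4] fixes a Heyting category, an ordered partial applicative structure in it, and a combinatory complete external filter. It characterizes the associated realizability fibration by six properties. These include Church's rule for the given application and a uniformity rule. The versions for categories [9, §2.2] also take the algebra as given. The sequel [10] treats unordered algebras through a tracking axiom. Zoethout [11] extended the construction of assemblies to regular base categories.

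The best results that *reconstruct* the algebra are over $\mathbf{Set}$, for filters generated by singletons.

* Hofstra [5] showed that a basic combinatory object comes from a filtered ordered partial combinatory algebra (OPCA) exactly when it is cartesian and its $\exists$-completion is a tripos.
* Frey [2, 4] showed that a tripos comes from an unordered relative algebra exactly when it has enough $\exists$-prime predicates, and these have finite meets and a discrete generic predicate. He characterized realizability toposes in [3]. An approach to other base toposes is sketched in [2].

Maietti and Trotta [7] characterize existential completions over general bases. Arguments from prime predicates do not cover Stekelenburg's class, because for a general external filter even $\top$ is not prime.

Frey also identified the cartesian *uniform preorders* whose $\exists$-completion is a tripos, calling them *relationally complete*. He writes [4, Introduction]:

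> A central question remains open: every filtered OPCA gives rise to a relationally complete uniform preorder, but are there any others?

We prove two theorems. The terms are defined in §2. Condition (Imp) asks for a single implication, so it holds in every first-order hyperdoctrine. Condition (Sk) asks for monotone Skolem functions, and (wSk) is the same condition without monotonicity.

**Theorem A.** *Let $P$ be a doctrine on a regular category. Then $P$ is equivalent to the realizability doctrine of some OPCA with an external filter if and only if $P$ has a generator satisfying* (Imp) *and* (Sk). *The same holds with "discretely ordered" added on both sides.*

This removes the application, the filter and combinatory completeness from the hypotheses of Stekelenburg's theorem, and weakens "Heyting" to "regular". Compared with the theorems of Hofstra and Frey, it covers all external filters and needs no choice, power objects or universal quantification.

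**Theorem B.** *There are two-valued triposes $P_1,P_2$ on $\mathbf{Set}$, each the $\exists$-completion of a relationally complete uniform preorder on a countable set, such that:*

1. *no generator of $P_1$ satisfies* (wSk);
2. *some generator of $P_2$ satisfies* (wSk), *but none satisfies* (Sk).

*Neither topos $\mathbf{Set}[P_k]$ is equivalent to the realizability topos of an OPCA in $\mathbf{Set}$ with any external filter. In particular, the answer to Frey's question is yes.*

## 2. Definitions

Fix a well-powered regular category $\mathcal H$. A *cover* is a regular epimorphism. Statements about elements are read in the internal regular logic of $\mathcal H$. For a partial term $s$, the assertions $s\le t$ and $s\in Y$ include that $s$ is defined. For $Y\subseteq A\times I$ we write $Y_i$ for the fibre at $i$. If $A$ is preordered, "down-closed" refers to these fibres.

A **doctrine** is what [9] calls a separated fibred locale. It is an $\mathcal H$-indexed preorder $P$ with:

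* finite meets, preserved by reindexing;
* left adjoints $\exists_u\dashv u^*$ satisfying the Beck–Chevalley and Frobenius conditions;
* $\exists_e\top\cong\top$ for every cover $e$.

We write $\alpha(i)\vdash_I\beta(i)$ for $\alpha\le\beta$ in $P(I)$. By Frobenius, $\exists_ee^*\cong\mathrm{id}$ for a cover $e$, so entailments can be checked on covers. An object $S$ is *$P$-inhabited* if $\top\le\exists_{S\to1}\top$. Every inhabited object is $P$-inhabited.

### Realizability doctrines

An **OPCA with an external filter**, or *algebra*, is a pair $(B,\phi)$ as follows. The object $B$ is an internal preorder with a monotone partial application $B\times B\rightharpoonup B$ whose domain is down-closed. The set $\phi$ is an upward closed set of down-closed subobjects of $B$, subject to two conditions.

* If $U,V\in\phi$ and application is defined on $U\times V$, then the down-closure of its image lies in $\phi$.
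* For every applicative term $t(x_0,\dots,x_n)$ there is $U\in\phi$ such that, for all $r\in U$, the term $rx_0\cdots x_{n-1}$ is always defined, and $rx_0\cdots x_n\le t(\vec x)$ whenever $t(\vec x)$ is defined.

The second condition is *combinatory completeness*.

The predicates on $I$ of the **realizability doctrine** $\mathrm{Rz}(B,\phi)$ are the down-closed $Y\subseteq B\times I$. We put $Y\le Z$ if some $U\in\phi$ satisfies $rb\in Z_i$ for all $r\in U$, $i\in I$ and $b\in Y_i$.

For Heyting $\mathcal H$ this is Stekelenburg's fibration $\mathsf DB/\phi$. The usual combinator proof that it is a doctrine uses only regular logic (compare [9, §1.3] and [11]). Reindexing is pullback, $\exists$ is image, $\top=B\times I$, and meets are down-closures of Church pairs. Pairing and the combinator $\mathsf k$ give two standard facts.

* **(R1)** $Y^1\wedge\dots\wedge Y^n\le Z$ iff some $U\in\phi$ satisfies $rb_1\cdots b_n\in Z_i$ for all $r\in U$, $i\in I$ and $b_k\in Y^k_i$.
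* **(R2)** A predicate $U$ on $1$ is isomorphic to $\top$ iff $U\in\phi$.

An ordinary filtered OPCA $(B,B_\#)$ in $\mathbf{Set}$ is the case where $\phi$ consists of the downsets meeting $B_\#$. Then $\mathrm{Rz}(B,\phi)$ is the $\exists$-completion of the associated uniform preorder [4, 5].

### Generators and the two conditions

Let $A$ be an internal preorder and $C\in P(A)$. For $x\in A^n$ write $C(x)=C(x_1)\wedge\dots\wedge C(x_n)$. For $Y\subseteq A^n\times I$ put
$$[\![Y]\!](i)=\exists x\in Y_i.\ C(x).$$

We call $(A,C)$ a **generator** if $C(a)\vdash_{a\le a'}C(a')$ and every predicate on every $I$ is isomorphic to $[\![Y]\!]$ for some $Y\subseteq A\times I$. The second requirement is Stekelenburg's weak genericity. By the first, $Y$ can be taken down-closed.

A subobject $U\subseteq A^n$ is **valid** if $[\![U]\!]\cong\top$ in $P(1)$. A **weak operation** is a partial map $h:A^m\rightharpoonup A^n$ with $C(x)\vdash_{\operatorname{dom}h}C(hx)$. An **operation** is a weak operation that is monotone and has down-closed domain.

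**(Imp)** There is $J\in P(A^2)$ such that, for all $f,g:I\to A$ and $\alpha\in P(I)$,
$$\alpha\le(f,g)^*J\iff\alpha\wedge f^*C\le g^*C.$$

**(Sk)** Let $f,g:I\to A$, let $Y\subseteq A\times I$ be down-closed, and suppose
$$C(fi)\wedge C(gi)\vdash_I[\![Y]\!](i).$$
Then there are a valid $U\subseteq A$ and an operation $h:A^3\rightharpoonup A$ with $P$-inhabited domain such that
$$h(u,fi,gi)\in Y_i\qquad\text{for all }u\in U,\ i\in I.$$

**(wSk)** is (Sk) with "weak operation" in place of "operation".

The map $h$ may depend on the entailment. Nothing is assumed about codes for these maps.

## 3. Proof of Theorem A

### Necessity

In $\mathrm{Rz}(B,\phi)$ take $A=B$ and $C(b)={\downarrow}b$. Then $[\![Y]\!]=Y$ for down-closed $Y\subseteq B\times I$, so this is a generator. By (R2), the members of $\phi$ are valid.

By (R1), the predicate $J(x,y)=\{e\mid ex\le y\}$ satisfies (Imp). Also by (R1), the operation $h(u,x,y)=uxy$ serves for every instance of (Sk). Its domain contains $U\times B^2$, where $U\in\phi$ realizes $(x,y)\mapsto x$, so it is $P$-inhabited.

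### Sufficiency

Let $(A,C)$ be a generator satisfying (Imp) and (Sk). The idea of obtaining an evaluator from an implication and then currying comes from Hofstra and Frey [3, 5]. Here the evaluator and the pairing depend on parameters that cannot be chosen globally. We therefore let each element of the new algebra carry its own parameters.

Operations include the projections. They are closed under composition, tupling and restriction to down-closed subobjects. The object $A$ is valid, since $\top\in P(1)$ has the form $[\![U]\!]$. Frobenius and Beck–Chevalley give the following.

* **(V1)** Valid subobjects are closed under finite products and enlargement.
* **(V2)** If $U$ is valid and $C(u)\wedge\alpha(i)\vdash_{U\times I}\beta(i)$, then $\alpha\le\beta$.
* **(V3)** If $U$ is valid, $S$ is $P$-inhabited, and $k:U\times S\to A^n$ satisfies $C(u)\vdash C(k(u,s))$, then the image of $k$ is valid.

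By monotonicity, $U$ in (Sk) can be replaced by its down-closure. Taking $f=g$ gives (Sk) for a single premise.

**Step 1: pairing and evaluation.** Choose down-closed $Q,T\subseteq A\times A^2$ with
$$[\![Q]\!](x,y)\cong C(x)\wedge C(y),\qquad [\![T]\!]\cong J.$$
We have four entailments:

* $C(x)\wedge C(y)\vdash[\![Q]\!](x,y)$ on $A^2$;
* $C(z)\vdash C(x)$ and $C(z)\vdash C(y)$, for $z\in Q_{x,y}$;
* $C(e)\wedge C(x)\vdash C(y)$, for $e\in T_{x,y}$.

Since $C(x)\cong[\![{\downarrow}x]\!]$, (Sk) applies to each. Let $W\subseteq A^4$ be the product of the four valid down-closed parameter objects. We obtain maps $p_w,l_w,r_w,\mathrm{ev}_w$, which are operations jointly in $w\in W$ and their arguments, such that
$$p_w(x,y)\in Q_{x,y},$$
$$z\in Q_{x,y}\ \Rightarrow\ l_w(z)\le x\ \text{ and }\ r_w(z)\le y,$$
$$e\in T_{x,y}\ \Rightarrow\ \mathrm{ev}_w(e,x)\le y.$$

Iterating $p_w$ gives total maps $\mathrm{enc}_w:A^n\to A$. Iterating $l_w,r_w$ gives partial maps $\mathrm{dec}^n_w:A\rightharpoonup A^n$. These too are operations jointly in $w$ and their arguments. By induction on $n$,
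$$C(\mathrm{enc}_wx)\vdash_{W\times A^n}C(x),\qquad z\le \mathrm{enc}_wx\ \Rightarrow\ \mathrm{dec}^n_w(z)\le x.\tag{1}$$

**Step 2: one Skolem function for all entailments.** Let $M=W\times A^2$. For $m=(w,e,u)\in M$ define
$$\mathrm{run}(m,z)=\mathrm{ev}_w\big(e,\mathrm{enc}_w(u,z,z)\big).$$
This is an operation.

**Lemma 1.** *Suppose $Y\subseteq A\times I$ is down-closed and $C(fi)\vdash_I[\![Y]\!](i)$. Then there is a valid $V\subseteq M$ with $\mathrm{run}(m,fi)\in Y_i$ for all $m\in V$ and $i\in I$.*

*Proof.* By (Sk), choose $h$ and $U$ with $h(u,fi,fi)\in Y_i$ for $u\in U$. The object $S=W\times\operatorname{dom}h$ is $P$-inhabited. Define $\sigma:S\to A^2$ by $\sigma(w,x)=(\mathrm{enc}_wx,hx)$. On $S$ we have
$$C(\mathrm{enc}_wx)\vdash C(x)\vdash C(hx),$$
so $\top\le\sigma^*[\![T]\!]$ by (Imp).

Apply (Sk) to $C(a)\vdash_{A\times S}[\![T]\!](\sigma s)$. We get an operation $h'$ and a valid $U'$ with
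$$h'(u',a,a)\in T_{\sigma s}\qquad\text{for all }u'\in U',\ a\in A,\ s\in S.$$
Let $E$ be the image of the map $U'\times A\times S\to A$ given by $(u',a,s)\mapsto h'(u',a,a)$. It is valid by (V3). The value of this map does not depend on $s$, so $e\in T_{\sigma s}$ for all $e\in E$ and all $s\in S$. Hence
$$\mathrm{ev}_w(e,\mathrm{enc}_wx)\le hx\qquad\text{for all }w\in W,\ e\in E,\ x\in\operatorname{dom}h.$$
Take $V=W\times E\times U$. ∎

**Step 3: the algebra.** Let $B=M\times A$, a down-closed subobject of $A^7$ with the induced order. For $b=(m,a)\in B$ with $m=(w,e,u)$, and for $x\in B$, define
$$b\cdot x=\mathrm{dec}^7_w\big(\mathrm{run}(m,\mathrm{enc}_w(b,x))\big),$$
provided that the right side is defined and lies in $B$. This is an operation. So it is monotone, its domain is down-closed, and $C(b)\wedge C(x)\vdash C(b\cdot x)$ on its domain.

Let $\phi$ be the set of valid down-closed subobjects of $B$. By (V1) and (V3), it is upward closed and closed under application.

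**Lemma 2.** *Let $b,x:I\to B$, let $Z\subseteq B\times I$ be down-closed, and suppose $C(b_i)\wedge C(x_i)\vdash_I[\![Z]\!](i)$. Then there is a valid $V\subseteq M$ such that, for all $i\in I$,*
$$b_i\in V\times A\ \Rightarrow\ b_i\cdot x_i\in Z_i.$$

*Proof.* Let $m_i\in M$ and $w_i\in W$ be the components of $b_i$. Put
$$f(i)=\mathrm{enc}_{w_i}(b_i,x_i),\qquad Y_i={\downarrow}\{\mathrm{enc}_{w_i}y\mid y\in Z_i\}.$$
By (1), the hypothesis, and the fact that $\mathrm{enc}$ is an operation,
$$C(fi)\ \vdash\ C(b_i)\wedge C(x_i)\ \vdash\ C(w_i)\wedge[\![Z]\!](i)\ \vdash\ [\![Y]\!](i).$$
Take $V$ from Lemma 1. If $m_i\in V$, then $\mathrm{run}(m_i,fi)\le\mathrm{enc}_{w_i}y$ for some $y\in Z_i$. By (1), its decoding is defined and lies below $y$. It therefore lies in $B$ and in $Z_i$. ∎

**Step 4: combinatory completeness.**

**Lemma 3.** *Let $k,n\ge0$, $c:I\to A^k$ and $x_0,\dots,x_n,y:I\to B$. Suppose*
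$$C(c)\wedge C(x_0)\wedge\dots\wedge C(x_n)\vdash_I C(y).$$
*Then there are a valid subobject $V$ of a power of $A$ and a total map $g:V\times A^k\to B$, which is a weak operation, such that for all $v\in V$:*

* *$g(v,c')\,b_0\cdots b_{n-1}$ is defined for all $c'\in A^k$ and $b_0,\dots,b_{n-1}\in B$;*
* *$g(v,c(i))\,x_0(i)\cdots x_n(i)\le y(i)$ for all $i\in I$.*

*Proof.* We use induction on $n$, for all $k$ and $I$ at once.

For $n=0$, put $g(m,c')=(m,\mathrm{enc}_w(m,c'))$, where $m=(w,e,u)\in M$. By (1), $C(g(m,c'))\vdash C(c')$. Apply Lemma 2 over $M\times I$, with $b=g(m,c(i))$, $x=x_0(i)$ and $Z={\downarrow}y(i)$. It supplies $V$.

For $n>0$, apply the case $n-1$ with parameters $(c,x_0)$ and arguments $x_1,\dots,x_n$. This gives $V'$ and $g':V'\times A^{k+7}\to B$. Now apply the case $0$ to
$$C(v',c')\wedge C(b_0)\vdash_{V'\times A^k\times B}C(g'(v',c',b_0)).$$
This gives $V''$ and $g''$ with
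$$g''(v'',v',c')\cdot b_0\le g'(v',c',b_0)$$
on all of $V''\times V'\times A^k\times B$. Take $V=V''\times V'$, and let $g$ be the restriction of $g''$. Both conclusions follow because application is monotone with down-closed domain. ∎

For a term $t(x_0,\dots,x_n)$, apply Lemma 3 with $k=0$, $I=\operatorname{dom}t$ and $y=t(\vec x)$. The hypothesis holds because application is an operation. By (V3), the down-closure of the image of $g$ lies in $\phi$, and it realizes $t$. So $(B,\phi)$ is an algebra.

**Step 5: the equivalence.** Consider the map $Z\mapsto[\![Z]\!]$ from $\mathrm{Rz}(B,\phi)$ to $P$. It commutes with reindexing by Beck–Chevalley.

* *It is monotone.* If $U\in\phi$ witnesses $Z\le Z'$, then $C(r)\wedge C(x)\vdash[\![Z']\!](i)$ for $r\in U$ and $(x,i)\in Z$. By (V2), $[\![Z]\!]\le[\![Z']\!]$.
* *It reflects the order.* If $[\![Z]\!]\le[\![Z']\!]$, then $C(b)\wedge C(x)\vdash[\![Z']\!](i)$ for $b\in B$ and $(x,i)\in Z$. Lemma 2 gives $V$ such that ${\downarrow}V\times A\in\phi$ witnesses $Z\le Z'$.
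* *It is essentially surjective.* For down-closed $Y\subseteq A\times I$ we have $[\![Y]\!]\cong[\![M\times Y]\!]$, since $M$ is valid.

Hence $P\simeq\mathrm{Rz}(B,\phi)$. If $A$ is discretely ordered, so is $B\subseteq A^7$. This proves Theorem A. ∎

## 4. Two consequences

Write $\mathcal H[P]$ for the exact category of partial equivalence relations and functional relations in $P$. Write $\Delta:\mathcal H\to\mathcal H[P]$ for its constant objects functor. Every object of $\mathcal H[P]$ is a subquotient of some $\Delta I$, and $\mathrm{Sub}(\Delta-)\simeq P$; see [8] and [9, §2.1].

**Corollary 4.** *Let $\nabla:\mathcal H\to\mathcal E$ be a regular functor into an exact category. Then $(\mathcal E,\nabla)$ is equivalent to $(\mathcal H[\mathrm{Rz}(B,\phi)],\Delta)$ for some algebra if and only if every object of $\mathcal E$ is a subquotient of some $\nabla I$, and $\mathrm{Sub}(\nabla-)$ has a generator satisfying* (Imp) *and* (Sk).

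*Proof.* Necessity follows from Theorem A and the facts just recalled. Conversely, put $P=\mathrm{Sub}(\nabla-)$. As in Pitts [8], send each partial equivalence relation to its subquotient. This functor $\mathcal H[P]\to\mathcal E$ is fully faithful, because maps between subquotients in an exact category correspond to functional relations. It is essentially surjective by hypothesis, and it carries $\Delta$ to $\nabla$. Now apply Theorem A. ∎

For discrete orders over a topos, (Sk) splits into a discreteness condition and a primeness condition with a parameter. This extends Frey's characterization to arbitrary base toposes and external filters.

**Corollary 5.** *Let $P$ be a doctrine on a topos, with implication and universal quantification stable under reindexing. Assume that $P$-inhabited objects are inhabited. Then $P$ comes from a discretely ordered algebra if and only if it has a discretely ordered generator with the following two properties.*

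* **(Disc)** *If $R\subseteq A^3\times A$ and $C(x)\vdash_{(x,y)\in R}C(y)$, then $R$ is single-valued.*
* **(Pr)** *Let $f,g:I\to A$, $v:I'\to I$ and $f^*C\wedge g^*C\le\exists_v\beta$. Then there are a valid $U\subseteq A$ and a subobject $N\subseteq U\times I'$ that covers $U\times I$ via $\mathrm{id}\times v$, such that*
$$C(u)\wedge C(fvj)\wedge C(gvj)\vdash_{(u,j)\in N}\beta(j).$$

*Proof.* For necessity, use the generator from the start of §3. Members of $\phi$ are $P$-inhabited, hence inhabited. In the situation of (Disc), (R1) gives $rx_1x_2x_3=y$ for all $(x,y)\in R$ and all $r$ in an inhabited object. So $R$ is single-valued. For (Pr), write $\beta=[\![Y]\!]$, apply (Sk) to the image of $Y$ in $A\times I$, and put
$$N=\{(u,j)\in U\times I'\mid h(u,fvj,gvj)\in Y_j\}.$$

Conversely, given the hypothesis of (Sk), apply (Pr) to $Y\to I$ and $\beta(a,i)=C(a)$. By (Disc), the image of $N$ under $(u,a,i)\mapsto(u,fi,gi,a)$ is the graph of an operation $h$. This gives (Sk), except that $\operatorname{dom}h$ need not be $P$-inhabited.

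Inhabitedness was used only to construct $E$ in Lemma 1, and here it can be avoided. Let $\eta:A^2\rightarrowtail\widetilde{A^2}$ be the partial map classifier, and write $\forall_\eta J\cong[\![T']\!]$. Since $\eta^*\forall_\eta J\cong J$, we may take $T=\eta^*T'$ in Step 1.

The map $\sigma:S\to A^2$ of Lemma 1 is the pullback of $\tilde\sigma:\tilde S\to\widetilde{A^2}$ along $\eta$. So $\top\le\sigma^*J$ implies $\top\le\tilde\sigma^*[\![T']\!]$ by Beck–Chevalley. The object $\tilde S$ has a global element. Construct $E$ using $\tilde S,\tilde\sigma,T'$ in place of $S,\sigma,T$. Restricting to $S$ gives $e\in T_{\sigma s}$ for all $e\in E$ and $s\in S$, and the rest of §3 is unchanged. ∎

## 5. Proof of Theorem B

We now work in $\mathbf{Set}$, with the axiom of choice.

### 5.1 Uniform preorders

We recall the definitions from [4]. A *uniform preorder* is a set $K$ with a set $\mathcal R$ of binary relations that contains the identity and is closed under composition and subsets.

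It is *cartesian* if there are $\top\in K$ and $\wedge:K^2\to K$ such that $\mathcal R$ contains the relations $\{(a,\top)\}$, $\{(a\wedge b,a)\}$ and $\{(a\wedge b,b)\}$, with $a,b$ ranging over $K$, and contains
$$\{(a,b\wedge b')\mid(a,b)\in r,\ (a,b')\in r'\}\qquad\text{for all }r,r'\in\mathcal R.$$

A cartesian uniform preorder is *relationally complete* if there is $@\in\mathcal R$ with the following property. For each $r\in\mathcal R$ there is a total function $\tilde r:K\to K$, with graph in $\mathcal R$, such that
$$(a\wedge b,b')\in r\ \Rightarrow\ (\tilde r(a)\wedge b,b')\in @.$$

The predicates on $I$ of the *$\exists$-completion* are the subsets $Y\subseteq K\times I$, ordered by
$$Y\le Z\iff\exists r\in\mathcal R\ \ \forall i\ \ \forall a\in Y_i\ \ \exists b\in Z_i.\ (a,b)\in r.$$
Existential quantification is union, and meets are formed elementwise. Frey [4] proves that the $\exists$-completion of a relationally complete uniform preorder is a tripos.

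### 5.2 A tripos for each directed graph

Let $X$ be a nonempty set with a reflexive relation $\to$. Let $\operatorname{dist}(x,y)\in\mathbb N\cup\{\infty\}$ be the length of a shortest directed path from $x$ to $y$.

Put $K=\mathbb N\times X^*$. An element $a=(n;x_1\cdots x_k)$ has *shape* $\operatorname{sh}a=(n,k)$ and *atoms* $x_1,\dots,x_k$. Programs will be able to copy atoms and move them nondeterministically along edges, but not to inspect them. The nondeterminism is angelic, meaning that one good outcome suffices. See [1] for realizability with effects of this kind.

An *instruction* is a tuple $(n',d;j_1,\dots,j_l)$ of natural numbers. It *produces* $(n';y_1\cdots y_l)$ from a word $v\in X^*$ if every $j_t$ is a position of $v$ and $\operatorname{dist}(v_{j_t},y_t)\le d$.

Let $\{e\}$ be the $e$-th partial recursive function from shapes to instructions. For $c=(e;z)$ and $a=(n;x)$ define
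$$c*a=\{b\in K\mid \{e\}(\operatorname{sh}a)\text{ is defined and produces }b\text{ from the word }zx\}.$$
Let $\mathcal R$ consist of the subsets of the relations $r_c=\{(a,b)\mid b\in c*a\}$, for $c\in K$. We call the letters of $z$ the *constants* of $r_c$.

The key property is this: **for a relation in $\mathcal R$, one instruction serves for all inputs of a given shape.** In particular, the input shape determines the output shape.

**Lemma 6.** *$(K,\mathcal R)$ is a relationally complete uniform preorder. Its $\exists$-completion $P_X$ is a two-valued tripos and a doctrine.*

*Proof.* The identity is in $\mathcal R$, using distance $0$. To compose two relations, concatenate their constants. From the input shape compute the first instruction, which gives the intermediate shape, and then compute the second instruction. Compose the choices of positions and add the distances.

Put $\top=(0;\varepsilon)$, where $\varepsilon$ is the empty word, and
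$$(n;x)\wedge(m;y)=(\langle n,|x|,m\rangle;xy).$$
The shapes of $a$ and $b$ are computable from that of $a\wedge b$. So both projections are in $\mathcal R$, as is the constant map to $\top$. To pair two relations, concatenate their constants and their suitably renumbered position lists, and take the larger distance. Thus $(K,\mathcal R)$ is cartesian.

Let $@=\{(c\wedge a,b)\mid b\in c*a\}$. For $c=(e;z)$ and $a=(n;x)$, the shape of $c\wedge a$ determines $e$ and $\operatorname{sh}a$ effectively, and its word is $zx$. So $@\in\mathcal R$.

Given $r\subseteq r_c$ with $c=(e;z)$, choose a total recursive $s$ with
$$\{s(n,k)\}(m,l)\simeq\{e\}(\langle n,k,m\rangle,k+l).$$
Put $\tilde r(n;x)=(s(n,|x|);zx)$. Its graph is in $\mathcal R$, and $\tilde r(a)*b=c*(a\wedge b)$. This proves relational completeness, so $P_X$ is a tripos.

Since $\exists$ is union, it preserves $\top$ along surjections. Every relation consisting of one pair $(a,b)$ is in $\mathcal R$: take the atoms of $b$ as constants. So every nonempty predicate on $1$ is isomorphic to $\top$, while the empty one is not. ∎

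### 5.3 When Skolem functions exist

**Lemma 7.** *Suppose $X$ has a preorder $\preceq$ such that $\operatorname{dist}(x,y)$ is bounded on the pairs $x\preceq y$. Suppose also that there are maps $g_d:X\to X$, for $d\in\mathbb N$, with*
$$\operatorname{dist}(x,g_dx)\le2d,\qquad \operatorname{dist}(x,y)\le d\ \Rightarrow\ g_dx\preceq y.$$
*Then $P_X$ has a generator satisfying* (wSk). *If every $g_d$ is monotone, this generator satisfies* (Sk).

*Proof.* Order $K$ by $a\le b$ iff the shapes agree and corresponding atoms are related by $\preceq$. This order is in $\mathcal R$. With $C(a)=\{a\}$ we have $[\![Y]\!]=Y$, so $(K,C)$ is a generator.

Consider the hypothesis of (Sk), witnessed by $r_c$ with $c=(e;z)$. Take $U=K$. If $I$ is empty, let $h$ be a projection.

Otherwise define $h(u,a,a')$ exactly when $c*(a\wedge a')\ne\emptyset$. This domain is nonempty, and it depends only on shapes. If $\{e\}(\operatorname{sh}(a\wedge a'))=(n',d;j_1,\dots,j_l)$, and $v$ is the concatenation of the words of $c,a,a'$, put
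$$h(u,a,a')=\big(n';\,g_d(v_{j_1})\cdots g_d(v_{j_l})\big).$$
Doubling $d$ in the instruction shows that $h$ is a weak operation. It is monotone if the $g_d$ are. Finally, $h(u,fi,gi)$ lies below every element of $c*(fi\wedge gi)$. One of these elements lies in the downset $Y_i$. ∎

The next lemma constrains *every* generator of $P_X$.

**Lemma 8.** *Let $(A,C)$ be a generator of $P_X$ satisfying* (wSk). *Then there are a map $j:X\to A$, a map $\tau:A_0\to X$ on $A_0={\downarrow}j(X)$, and $D\in\mathbb N$, with the following properties.*

(a) *If $a\le jy$, then $\operatorname{dist}(\tau a,y)\le D$. If $a\le a'$ in $A_0$, then $\operatorname{dist}(\tau a,\tau a')\le D$.*

(b) *For every $d$ there is a partial map $h_d:A\rightharpoonup A$ with $h_d(jx)\le jy$ whenever $\operatorname{dist}(x,y)\le d$.*

(c) *If* (Sk) *holds, then $h=h_1$ can be chosen to restrict to a monotone map $A_0\to A_0$. Moreover, there are a finite $F\subseteq X$ and $L\in\mathbb N$ such that, for all $x$ and $n$, the point $\tau(h^njx)$ is reachable from $F\cup\{x\}$ in at most $L(n+1)$ steps.*

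*Proof.* A valid subset of $A$ contains some $u$ with $C(u)\ne\emptyset$, and then $C(u)\cong\top$. Substituting such a $u$ gives a parameter-free rule:

$(\dagger)$ If $Y$ is down-closed and $C(fi)\vdash_I[\![Y]\!](i)$, then some weak operation $h:A\rightharpoonup A$ has $h(fi)\in Y_i$ for all $i$. Under (Sk), $h$ can be taken to be an operation.

*Reduction to singletons.* Let $\iota\in P_X(K)$ be $\iota(k)=\{k\}$. Write $\iota\cong[\![G]\!]$ with $G\subseteq A\times K$ down-closed. Since $\exists$ is union, $C\cong[\![Y]\!]$ for $Y_a=\bigcup_{k\in C(a)}G_k$.

By $(\dagger)$ and choice, there are a total weak operation $h$ and a map $\rho:A\to K$ with $\rho a\in C(a)$ and $ha\in G_{\rho a}$. Then
$$C(a)\vdash C(ha)\vdash\iota(\rho a)\vdash C(a).$$
So we may assume $C(a)=\{\rho a\}$.

The inequality $\iota\le[\![G]\!]$ lets us choose $jx\in G_{(0;x)}$ so that
$$r_1=\{((0;x),\rho jx)\mid x\in X\}\in\mathcal R.$$
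The reverse inequality and the monotonicity of $C$ give
$$r_2=\{(\rho a,(0;y))\mid a\le jy\}\in\mathcal R,\qquad r_3=\{(\rho a,\rho a')\mid a\le a'\}\in\mathcal R.$$

*All of $\rho(A_0)$ has one shape.* By $r_1$, all the elements $\rho jx$ have the same shape. If $a\le a'$, then $r_3$ contains both $(\rho a,\rho a)$ and $(\rho a,\rho a')$. Hence $\rho a$ and $\rho a'$ have the same shape.

*Proof of (a).* Let $z$ be a word listing the constants used for $r_2$ and $r_3$. For $a\in A_0$, let $a[p]$ be the $p$-th letter of the word consisting of $z$ followed by the atoms of $\rho a$. The finite set of positions does not depend on $a$.

On $\rho(A_0)$, each of $r_2,r_3$ is governed by one instruction. So there are a position $p_0$, a self-map $q$ of the set of positions that fixes those in $z$, and a bound $D_0$, such that
$$a\le jy\ \Rightarrow\ \operatorname{dist}(a[p_0],y)\le D_0,$$
$$a\le a'\text{ in }A_0\ \Rightarrow\ \operatorname{dist}(a[q(p)],a'[p])\le D_0\quad\text{for all }p.$$
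Choose $m\ge1$ with $q^m$ idempotent, and put $\tau a=a[q^m(p_0)]$. Applying the second bound along the $m$-step chain $a\le\dots\le a\le a'$ gives
$$\operatorname{dist}(a[q^m(p)],a'[p])\le mD_0.$$
The case $p=q^m(p_0)$ gives the second assertion of (a). The case $p=p_0$, $a'=a$, together with the first bound, gives the first assertion. Take $D=(m+1)D_0$.

*Proof of (b).* On the set of pairs with $\operatorname{dist}(x,y)\le d$ we have
$$C(jx)\vdash\iota(0;x)\vdash\iota(0;y)\vdash C(jy).$$
Apply $(\dagger)$ with $Y_{x,y}={\downarrow}jy$.

*Proof of (c).* Now $h=h_1$ is an operation, and $hjx\le jx$. So $h$ is defined on $A_0$ and maps it monotonically into itself.

The relation $r_4=\{(\rho a,\rho ha)\mid a\in A_0\}$ is in $\mathcal R$. Like $r_1$, it is governed by a single instruction. Let $L$ bound the distances in these two instructions, and let $F$ contain the constants of $r_1,\dots,r_4$. By induction on $n$, every atom of $\rho(h^njx)$ is reachable from $F\cup\{x\}$ in at most $L(n+1)$ steps. The point $\tau(h^njx)$ is either such an atom or an element of $F$. ∎

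### 5.4 The two examples

For undirected graphs we obtain a complete classification.

**Proposition 9.** *If $\to$ is symmetric, the following are equivalent.*

1. *$P_X$ is equivalent to a realizability doctrine.*
2. *Some generator of $P_X$ satisfies* (wSk).
3. *The connected components of $X$ have uniformly bounded diameter.*

*Proof.* Theorem A gives (1)⇒(2).

Assume (2), and let $d=\operatorname{dist}(x,y)<\infty$. By Lemma 8(b), the element $a=h_d(jx)$ lies below both $jx$ and $jy$. By Lemma 8(a), $\tau a$ is within distance $D$ of both $x$ and $y$. So $d\le2D$, which proves (3).

Assume (3). Apply Lemma 7 with $g_d=\mathrm{id}$ and with $\preceq$ the relation "in the same component". It gives (Sk). Since $P_X$ is a tripos, (Imp) holds too, and Theorem A gives (1). ∎

Let $P_1=P_{\mathbb Z}$, where $x\to y$ iff $|x-y|\le1$. Proposition 9 proves Theorem B(1).

For the second example let $X=\mathbb N\times\mathbb N$. Call $k$ the *column* and $n$ the *height* of $(k,n)$. Define a preorder and a reflexive relation by
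$$(k,n)\preceq(k',n')\iff(k=k'\text{ and }n\ge n')\ \text{ or }\ (k>k'\text{ and }n\ge2n'),$$
$$(k,n)\to y\iff(k,n+1)\preceq y.$$
Let $P_2=P_X$.

**Proposition 10.** *Some generator of $P_2$ satisfies* (wSk), *but none satisfies* (Sk).

*Proof.* A step never increases the column, and it raises the height by at most $1$. A step that changes the column takes height $t$ to height at most $(t+1)/2$. Hence $\operatorname{dist}((k,n),(k',n'))\le d$ implies
$$k'\le k,\qquad n'\le n+d,\qquad\text{and}\qquad n'\le n/2+d\ \text{ if }k'<k.\tag{2}$$
Also, $x\preceq y$ implies $x\to y$. So Lemma 7 applies with $g_d(k,n)=(k,n+2d)$, and gives (wSk).

Suppose some generator satisfies (Sk), and take $j,\tau,h,D,F,L$ from Lemma 8. Consider only $k$ greater than every column occurring in $F$. Put
$$t(k,n)=\tau\big(h^nj(k,0)\big),$$
and let $H(k,n)$ be its height.

Since $h$ is monotone and $(k,n)\to(k,n+1)$, induction gives $h^nj(k,0)\le j(k,n)$. By Lemma 8(a) and (2), the column of $t(k,n)$ is at least $k$, and $H(k,n)\ge n-D$.

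In particular, $t(k,n)$ is not reachable from $F$. By Lemma 8(c), it is reachable from $(k,0)$ in at most $L(n+1)$ steps. So its column is exactly $k$, and
$$n-D\le H(k,n)\le L(n+1).\tag{3}$$

Next, $(k+1,0)\to(k,0)$ gives $hj(k+1,0)\le j(k,0)$. By monotonicity,
$$h^{n+1}j(k+1,0)\le h^nj(k,0).$$
So $\operatorname{dist}(t(k+1,n+1),t(k,n))\le D$ by Lemma 8(a). The two columns differ, and (2) yields
$$H(k,n)\le\tfrac12H(k+1,n+1)+D.$$
Iterating $s$ times and using (3), we obtain
$$n-D\le 2^{-s}L(n+s+1)+2D.$$
Letting $s\to\infty$ gives $n\le3D$ for every $n$, a contradiction. ∎

This proves Theorem B(2). By Theorem A, neither $P_1$ nor $P_2$ is equivalent to a realizability doctrine. Equivalent uniform preorders have equivalent $\exists$-completions. So neither of our two relationally complete uniform preorders is equivalent to one arising from a filtered OPCA.

### 5.5 The toposes

It remains to exclude an equivalence of toposes. If $\emptyset\in\phi$, the topos of $(B,\phi)$ is degenerate, whereas $\mathbf{Set}[P_X]$ is not. So let $P$ be either some $P_X$, or some $\mathrm{Rz}(B,\phi)$ with $\emptyset\notin\phi$. Consider the indexed maps
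$$\operatorname{supp}:P\to\mathrm{Sub},\quad Y\mapsto\{i\mid Y_i\ne\emptyset\},\qquad\qquad \delta:\mathrm{Sub}\to P,\quad S\mapsto\exists_{S\hookrightarrow I}\top.$$
Both preserve finite meets and $\exists$. We have $\operatorname{supp}\dashv\delta$ and $\operatorname{supp}\circ\delta=\mathrm{id}$.

The construction $\mathbf{Set}[-]$ is 2-functorial on such maps [9, §2.1]. Hence $\Delta:\mathbf{Set}\to\mathbf{Set}[P]$ is fully faithful and has a left exact left adjoint. This subtopos is Boolean, and it is dense because $\Delta\emptyset$ is initial. It is therefore the subtopos of $\neg\neg$-sheaves, which is the unique dense Boolean subtopos [6, A4.5].

An equivalence between two such toposes preserves $\neg\neg$-sheaves. Every autoequivalence of $\mathbf{Set}$ is isomorphic to the identity, so the equivalence commutes with the functors $\Delta$ up to isomorphism. Since $P\simeq\mathrm{Sub}(\Delta-)$, it induces an equivalence of the two doctrines. For $P_1$ or $P_2$ and a realizability doctrine, §5.4 excludes this. Theorem B is proved. ∎

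## References

1. L. Cohen, É. Miquey, R. Tate, *Evidenced frames: a unifying framework broadening realizability models*, LICS 2021.
2. J. Frey, *A fibrational study of realizability toposes*, PhD thesis, Université Paris Diderot, 2013. arXiv:1403.3672.
3. J. Frey, *Characterizing partitioned assemblies and realizability toposes*, J. Pure Appl. Algebra 223 (2019), 2000–2014.
4. J. Frey, *Uniform preorders and partial combinatory algebras*, 2024. arXiv:2403.17340.
5. P. Hofstra, *All realizability is relative*, Math. Proc. Cambridge Philos. Soc. 141 (2006), 239–264.
6. P. T. Johnstone, *Sketches of an Elephant*, Oxford University Press, 2002.
7. M. E. Maietti, D. Trotta, *Generalized existential completions and their regular and exact completions*, 2021. arXiv:2111.03850.
8. A. M. Pitts, *The theory of triposes*, PhD thesis, University of Cambridge, 1981.
9. W. P. Stekelenburg, *Realizability Categories*, PhD thesis, Utrecht University, 2013. arXiv:1301.2134.
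10. W. P. Stekelenburg, *Categories of assemblies for realizability*, 2013. arXiv:1307.0663.
11. J. Zoethout, *Internal partial combinatory algebras and their slices*, Theory Appl. Categ. 35 (2020), 1907–1952.
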